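\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dH}{d_{\mathrm H}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A sharp shape theorem for BBM in a periodic environment}
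\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study binary branching Brownian motion in $\R^d$, $d\ge2$, whose branching rate is periodic, bounded and measurable. We show that the Hausdorff distance between the particles at time $t$ and the dilated limit shape $t\cW$ is almost surely
\[
\frac{d+2}{2\lambda_*}\log t-\frac{d-3}{2\lambda_*}\log\log t+O(1),
\]
where $\lambda_*$ is the smallest decay exponent of a critical Fisher-KPP front. We also show that the bounded term almost surely fails to converge. Along the way we obtain the Bramson correction, with tightness, in each fixed direction, and we prove that the slowest direction lags by a further term of order $\log\log t$. The main tools are barrier estimates for tilted periodic diffusions and a lower bound on the derivative martingale, suitably truncated, that holds in all directions at once.
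\end{abstract}

\section{Introduction}

\subsection{Main results}

A binary branching Brownian motion (BBM) in $\R^d$ consists of independent Brownian particles, each of which splits in two at rate one. By a theorem of Biggins \cite{Big}, its particles at time $t$ fill out the ball of radius $\sqrt2\,t$ up to an error $o(t)$. A statement of this kind is called a \emph{shape theorem}. Our aim is to find the size of the error, both for this process and for its analogue in a periodic environment.

Throughout, the branching rate satisfies
\begin{equation}\label{eq:H}
g:\R^d\to[0,\infty)\ \text{ is Borel, bounded and $\Z^d$-periodic, and }\ \bar g:=\int_{[0,1]^d}g>0 .
\end{equation}
In the \emph{$g$-BBM}, a particle at $y$ splits in two at rate $g(y)$. We write $\cN_t$ for the set of particles alive at time $t$, $X_t(v)$ for the position of $v\in\cN_t$, and $\cX_t=\{X_t(v):v\in\cN_t\}$. The natural filtration is $(\cF_t)$, and $\bP_x$ is the law of the process started from one particle at $x$.

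For H\"older continuous $g$, Addario-Berry, Arellano Arias and Lin \cite[Theorem 1.1]{AAL} proved that $\dH(\cX_t,t\cW)=o(t)$ almost surely, where $\dH$ is the Hausdorff distance and $\cW$ is a deterministic convex body. Our first result determines this distance up to a bounded term. The set $\cW$ and the constant $\lambda_*>0$ are defined in Section \ref{sec:kpp}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, assume \eqref{eq:H}, and set
\[
r_t:=\frac{d+2}{2\lambda_*}\log t-\frac{d-3}{2\lambda_*}\log\log t .
\]
For every $x\in\R^d$, $\bP_x$-almost surely,
\[
-\infty<\liminf_{t\to\infty}\bigl(\dH(\cX_t,t\cW)-r_t\bigr)<\limsup_{t\to\infty}\bigl(\dH(\cX_t,t\cW)-r_t\bigr)<\infty .
\]
\end{theorem}

The middle inequality shows that the remainder cannot be improved to a constant plus $o(1)$, even if the constant is allowed to be random. To our knowledge the theorem is new already for $g\equiv1$, where $\cW$ is the ball of radius $\sqrt2$ and $\lambda_*=\sqrt2$. The upper bound $\dH(\cX_t,t\cW)\le r_t+O(1)$ also holds for $d=1$. In particular, the shape theorem holds for continuous $g$ in every dimension, as was conjectured in \cite{AAL}.

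Our second result concerns the convex hull $H_t$ of $\cX_t$.

\begin{theorem}\label{thm:hull}
Let $d\ge2$ and assume \eqref{eq:H}. For every $x\in\R^d$, $\bP_x$-almost surely,
\[
\sup_{\xi\in t\cW}\dist(\xi,H_t)=\frac{3}{2\lambda_*}\log t+\frac1{\lambda_*}\log\log t+O(1)\qquad\text{as }t\to\infty.
\]
For $d\in\{2,3,4\}$, the same expansion holds for $\dH(H_t,t\cW)$.
\end{theorem}

In almost sure statements, the bound implicit in $O(1)$ is random. We do not identify the two limits in Theorem \ref{thm:main}, and we do not determine $\dH(H_t,t\cW)$ for $d\ge5$, where particles outside $t\cW$ can matter.

\subsection{Connection to F-KPP equations}\label{sec:kpp}

By McKean's formula \cite{McK}, the probability that the $g$-BBM occupies a given set solves the F-KPP equation $\partial_tq=\frac12\Delta q+g\,q(1-q)$. The constants in our results come from its linearization. For $p\in\R^d$, let $\gamma(p)$ be the principal periodic eigenvalue of
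\[
\tfrac12\Delta+p\cdot\nabla+\tfrac12|p|^2+g ;
\]
a definition that requires only \eqref{eq:H} is given in Section \ref{sec:eig}. For $e\in S^{d-1}$, the front speed $c^*(e)$ and the decay exponent $\lambda_e$ are defined by
\[
c^*(e):=\min_{\lambda>0}\frac{\gamma(\lambda e)}{\lambda}=\frac{\gamma(\lambda_ee)}{\lambda_e}.
\]
We set
\[
\cW:=\{y: y\cdot e\le c^*(e)\text{ for all }e\in S^{d-1}\},\qquad
\lambda_*:=\min_{e\in S^{d-1}}\lambda_e,\qquad p_e:=\lambda_ee,\qquad w_e:=\nabla\gamma(p_e).
\]
We will see that $w_e$ is the point of $\partial\cW$ with outer normal $e$.

There are two ways to measure how far the process lags behind $t\cW$ in direction $e$: one may grow a ball around $tw_e$ until it meets a particle, or slide a half-space inwards. We treat them together, with the following notation.
\begin{equation}\label{eq:cases}
\begin{array}{lll}
\text{Ball case:}&\Delta_t(e):=\lambda_e\dist(tw_e,\cX_t),&\rho_t:=\frac{d+2}2\log t-\frac{d-1}2\log\log t.\\[4pt]
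\text{Half-space case:}&\Delta_t(e):=\lambda_e\bigl(c^*(e)t-\max_{y\in\cX_t}y\cdot e\bigr),&\rho_t:=\frac32\log t.
\end{array}
\end{equation}

\begin{theorem}\label{thm:dir}
Assume \eqref{eq:H} and fix $x\in\R^d$. In both cases of \eqref{eq:cases}, the following hold under $\bP_x$.
\begin{enumerate}[(i)]
\item For $d\ge1$ and each fixed $e\in S^{d-1}$, the family $\Delta_t(e)-\rho_t$ is tight as $t\to\infty$.
\item For $d\ge2$ and each nonempty open $O\subset S^{d-1}$, almost surely
\[
\sup_{e\in O}\Delta_t(e)=\rho_t+\log\log t+O(1).
\]
\end{enumerate}
\end{theorem}

In the half-space case, part (i) says that $\max_{y\in\cX_t}y\cdot e-c^*(e)t+\frac3{2\lambda_e}\log t$ is tight. This locates, up to $O(1)$, the transition between the two half-space estimates of \cite[Propositions 1.3 and 1.4]{AAL}.

\subsection{Proof overview, main ideas and challenges}

Define the \emph{depth} of a space-time point in direction $e$ by
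\[
V_e(t,y):=\gamma(p_e)t-p_e\cdot y=\lambda_e\bigl(c^*(e)t-e\cdot y\bigr).
\]
Consider a ball or half-space that reaches to depth $h$ at time $t$. We show that a particle of large depth $V$ at an earlier time $s$ sends a descendant into this target with probability of order $\ee^{h-\rho_t}V\ee^{-V}$. Roughly speaking, the target is therefore empty with conditional probability $\exp(-c\,\ee^{h-\rho_t}Z_s(e))$, where $Z_s(e)=\sum V\ee^{-V}$ is the analogue of the derivative martingale of Lalley and Sellke \cite{LS}. There are polynomially many essentially different targets along $\partial(t\cW)$. So the last empty one should disappear when $\ee^{h-\rho_t}$ is of order $\log t$.

The difficulty is that this argument needs $Z_s(e)$ to be of order one, and $Z_s$ is a very irregular function of $e$. We prove that it is bounded below in \emph{every} direction simultaneously. The proof is an induction over dyadic times with a rising barrier. The barrier makes the lower tail at each step so small that a union bound over directions costs nothing. No uniform upper bound is available. We show instead that most directions in a shrinking neighbourhood of a given one obey an upper bound, and this supplies enough independent trials to produce a hole.

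For the middle inequality of Theorem \ref{thm:main}, we use a Harnack-type comparison over a short time interval. It shows that if a hole of a given radius is likely at time $n$, then a slightly larger hole has probability at least $n^{-1/2}$ slightly earlier. The larger hole then occurs infinitely often.

\subsection{Literature review and related results}

The closest results are the shape theorem of \cite{AAL} and its extension by Arellano Arias \cite{Are} to periodic branching diffusions. Both have error $o(t)$. The second paper also proves that $\partial\cW$ is $C^2$ with positive curvature, and it proposes logarithmic corrections, in one direction and in all directions at once, as problems for future work. We consider Brownian particles only, so our results do not contain those of \cite{Are}.

For $d=1$, the correction $\frac32\log t$ is due to Bramson \cite{Bra} for constant $g$ and to Lubetzky, Thornett and Zeitouni \cite{LTZ} for periodic $g$; see \cite{HNRR} for the corresponding PDE result. The coefficient $\frac{d+2}2$ governs the probability that \emph{one} prescribed bounded set is occupied. It was found by G\"artner \cite{Gar} for the homogeneous F-KPP equation, by Shabani \cite{Sha} for smooth positive periodic $g$, and by Blanchet and Zhang \cite{BZ} for first passage times of branching random walks. These results do not control all locations in a single realization. \"Oz \cite{Oz} does obtain such control for homogeneous BBM, inside balls that grow at a subcritical speed.

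For homogeneous BBM in $d\ge2$, the \emph{outermost} particles are well understood \cite{Mal,KLZ,GMR}. Stasi\'nski, Berestycki and Mallein \cite{SBM} showed that the derivative martingale has a positive limit in almost every direction. Graham, Mytnik and Ryzhik \cite{GMR} showed that this limit is nowhere locally bounded. Theorem \ref{thm:main} depends on the opposite extreme, the directions in which the process is slowest.

Several of our tools are standard. The change of measure is that of \cite{HKN,LTZ,AAL}. Barriers, time reversal and second moments are used as in \cite{Bra,AR,AS,Rob}, and truncated derivative martingales as in \cite{BK}. Passing from positive probability to probability one through many independent subtrees is the cutoff argument of \cite{Rob,AAL}. The net of directions in Proposition \ref{prop:outer} follows Mallein \cite{Mal}.

\subsection{Structure of the paper}

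Section \ref{sec:pre} covers the eigenvalue problem, the many-to-one lemma, barrier estimates and local survival. Section \ref{sec:hit} gives matching bounds on hitting probabilities, and Section \ref{sec:der} treats the sums $Z_s(e)$. These are combined in Section \ref{sec:all}, and the theorems are proved in Section \ref{sec:proofs}. Appendix \ref{app:llt} contains a local limit theorem and Appendix \ref{app:har} the Harnack-type comparison.

\section{Prerequisites}\label{sec:pre}

Unless we say otherwise, $d\ge1$. Constants $c,C\in(0,\infty)$ may change from line to line. They depend on $d$ and $g$, but never on the direction $e$. From Proposition \ref{prop:Zupper} on, they may also depend on the starting point. We write $(B_t)$ for Brownian motion, $\mathbb P_x$ and $\mathbb E_x$ for its law and expectation, and $\varphi_t$ for the heat kernel. Also $z_\pm=\max(\pm z,0)$.

\subsection{The eigenvalue problem and $c^*$}\label{sec:eig}

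For a nonnegative path functional $F$, let
\[
m_t(x,y;F):=\varphi_t(y-x)\,\mathbb E^t_{x,y}\bigl[\ee^{\int_0^tg(B_u)du}F\bigr],
\]
where the expectation is over the Brownian bridge of duration $t$ from $x$ to $y$. We omit $F$ when $F=1$. The kernel $m_t(x,y)$ is symmetric and lies between $\varphi_t(y-x)$ and $\ee^{t\|g\|_\infty}\varphi_t(y-x)$. It is continuous in $(x,y)$: deleting time $\epsilon$ from both ends of the integral gives a continuous kernel and changes $m_t$ by a factor at most $\ee^{2\epsilon\|g\|_\infty}$.

For $z\in\mathbb C^d$, the kernels
\[
G^z_t(x,y):=\sum_{k\in\Z^d}\ee^{z\cdot(y+k-x)}m_t(x,y+k)
\]
define a semigroup of compact operators on $C(\TT^d)$, depending analytically on $z$. For real $p$ the kernel is continuous and positive. By the Krein--Rutman theorem, $G_1^p$ then has an algebraically simple eigenvalue $\ee^{\gamma(p)}$, strictly larger in modulus than the rest of its spectrum, with a positive eigenfunction $\psi_p$ of integral one. By simplicity, $G_t^p\psi_p=\ee^{t\gamma(p)}\psi_p$ for all $t>0$. Analytic perturbation theory \cite[Chapter VII]{Kat} shows that $\gamma(p)$ and $\psi_p\in C(\TT^d)$ are analytic in $p$.

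Since $G_t^p(x,y)=G_t^{-p}(y,x)$, the function $\gamma$ is even. Moreover
\[
\int_{\TT^d} G^p_t1=\ee^{t|p|^2/2}\int_{\TT^d}\mathbb E_x\bigl[\ee^{\int_0^tg(B_u+up)du}\bigr]dx ,
\]
so Jensen's inequality gives $\gamma(p)\ge\frac12|p|^2+\bar g$. For H\"older continuous $g$, $\gamma(\lambda e)$ is the eigenvalue $\gamma(e,\lambda)$ of \cite{AAL}. As $\gamma(p)$ is $1$-Lipschitz in $g$ for the uniform norm, for continuous $g$ our $\cW$ is the shape proposed there.

Define the tilted kernels
\begin{equation}\label{eq:q}
q^p_t(x,y;F):=\ee^{p\cdot(y-x)-t\gamma(p)}\frac{\psi_p(y)}{\psi_p(x)}\,m_t(x,y;F).
\end{equation}
Then $q_t^p(x,y)$ is the transition density of a continuous Markov process $(Y_t)$. We write $\Q^p_x$ both for its law and for the corresponding expectation. The next lemma is proved in Appendix \ref{app:llt}.

\begin{lemma}\label{lem:llt}
Uniformly for $p$ in a compact set:
\begin{enumerate}[(i)]
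\item $\nabla^2\gamma(p)\ge c\,\mathrm{Id}$;
\item $q_t^p(x,y)\le Ct^{-d/2}$ for all $t>0$;
\item $q_t^p(x,y)\ge ct^{-d/2}$ if $t$ is large and $|y-x-t\nabla\gamma(p)|\le3\sqrt t$.
\end{enumerate}
\end{lemma}

The ratio $\gamma(\lambda e)/\lambda$ tends to infinity at both ends of $(0,\infty)$. Its critical points are the zeros of $\lambda e\cdot\nabla\gamma(\lambda e)-\gamma(\lambda e)$, which has positive derivative in $\lambda$ by (i). So $\lambda_e$ is unique, it is a smooth function of $e$, and
\[
p_e\cdot w_e=\gamma(p_e),\qquad e\cdot w_e=c^*(e)\ge\sqrt{2\bar g},\qquad p_{-e}=-p_e .
\]
We have $\cW=\{y:p\cdot y\le\gamma(p)\text{ for all }p\}$, and convexity of $\gamma$ gives $w_e\in\cW$. Hence $c^*$ is the support function of $\cW$. If $y\in\cW$ and $y\cdot e=c^*(e)$, then $p\mapsto\gamma(p)-p\cdot y$ is minimal at $p_e$, so $y=w_e$. Thus $\partial\cW=\{w_e:e\in S^{d-1}\}$, and $w_e$ is the only point with outer normal $e$. By (i) again,
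\begin{equation}\label{eq:bilip}
c|e-e'|\le|w_e-w_{e'}|\le C|e-e'| .
\end{equation}

\subsection{Change of measure and the many-to-one lemma}

Let $p$ and $\eta$ range over compact sets, and put $N_t:=Y_t-x-t\nabla\gamma(p)$. By \eqref{eq:q}, the density of $\Q_x^{p+\eta}$ with respect to $\Q_x^p$ up to time $t$ is the continuous martingale
\begin{equation}\label{eq:dens}
\mathcal E_t(\eta)=\frac{\psi_{p+\eta}(Y_t)\psi_p(x)}{\psi_p(Y_t)\psi_{p+\eta}(x)}\,\ee^{\eta\cdot(Y_t-x)-t(\gamma(p+\eta)-\gamma(p))}=\exp\bigl(\eta\cdot N_t+O(1+t|\eta|^2)\bigr).
\end{equation}
Apply Doob's inequality with $\eta$ of length $A\sqrt{d/t}$ along the coordinate axes. For every $A>0$ and $t\ge1$ we get
\begin{equation}\label{eq:max}
\Q_x^p\Bigl[\sup_{u\le t}|N_u|\ge r\Bigr]\le C_A\,\ee^{-Ar/\sqrt t}.
\end{equation}
We may differentiate \eqref{eq:dens} at $\eta=0$ under the expectation, since $m_t$ has Gaussian tails. One derivative shows that $N_t+\chi_p(Y_t)$ is a martingale, where $\chi_p:=\nabla_p\log\psi_p$ is bounded and continuous. Two derivatives along a unit vector $f$ show that
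\[
\bigl(f\cdot(N_t+\chi_p(Y_t)-\chi_p(x))\bigr)^2-t\,f\cdot\nabla^2\gamma(p)f
\]
is a continuous martingale plus a bounded term. So for every bounded stopping time $\sigma$,
\begin{equation}\label{eq:ost}
\bigl|\Q_x^p[N_\sigma]\bigr|\le C,\qquad c\,\Q_x^p[\sigma]-C\le\Q_x^p\bigl[(f\cdot N_\sigma)^2\bigr]\le C\,\Q_x^p[\sigma]+C .
\end{equation}

From now on $p=p_e$, $w=w_e$ and $\Q=\Q_x^p$ unless indicated. Then $V_e(t,Y_t)=V_e(0,x)-p\cdot N_t$.

Let $\sigma$ be a first passage time cut off at a fixed time, and stop each line of descent at $\sigma$. The stopped particles start conditionally independent $g$-BBMs. The many-to-one lemma says that the expected sum of a functional $F\ge0$ over the stopped lines is $\mathbb E_x[\ee^{\int_0^\sigma g(B_u)du}F]$; see \cite{Cha,HR}. By \eqref{eq:q} this reads
\begin{equation}\label{eq:m1}
\bE_x\Bigl[\sum_{v\text{ stopped}}F(v)\Bigr]=\Q\Bigl[\frac{\psi_p(x)}{\psi_p(Y_\sigma)}\,\ee^{V_e(\sigma,Y_\sigma)-V_e(0,x)}F\Bigr].
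\end{equation}
In particular, for all $a\in\R$,
\begin{equation}\label{eq:cross}
\bP_x\bigl[\text{some particle ever has depth at most }V_e(0,x)-a\bigr]\le C\ee^{-a}.
\end{equation}

A particle \emph{respects the barrier $L$} if the depth along its ancestral line has stayed strictly larger than $L$. Given $L<V_e(0,x)$, we write
\begin{equation}\label{eq:S}
a:=V_e(0,x)-L,\qquad S_t:=a-p\cdot N_t,\qquad\tau:=\inf\{t:S_t\le0\}.
\end{equation}
Let $\Xi$ be the sum of $f(X_\ell(v))\ge0$ over those $v\in\cN_\ell$ that respect the barrier, and let $\mu(u,y)$ be the mean of this sum for a process started from $y$ at time $u$. Sort pairs of distinct particles by their splitting time, as in the many-to-two lemma \cite{HR}. Since $g$ is bounded, this gives
\begin{equation}\label{eq:m2}
\bE_x[\Xi^2]\le C\,\Q\bigl[\ee^{S_\ell-a}f(Y_\ell)^2;\tau>\ell\bigr]+C\int_0^\ell\Q\bigl[\ee^{S_u-a}\mu(u,Y_u)^2;\tau>u\bigr]du .
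\end{equation}

\subsection{Barrier estimates}

\begin{lemma}\label{lem:ballot}
Let $a>0$, let $S_t=a\pm p\cdot N_t$ with either sign, and let $\tau$ be its hitting time of $0$.
\begin{enumerate}[(i)]
\item $\Q[S_t;\tau>t]=a+O(1)$ for all $t\ge0$.
\item $\Q_x^{p+\eta}[\tau>t]\le C(1+a)/\sqrt t$ for all $t>0$ and $|\eta|\le t^{-1/2}$. Here $N$ is still defined using $p$.
\item There are constants $a_0,A\ge1$ and $\delta>0$ such that, if $a_0\le a\le\sqrt t$, then
\[
\Q\bigl[\tau>t,\ S_t\ge\delta\sqrt t,\ |N_t|\le A\sqrt t\bigr]\ge ca/\sqrt t .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:ost} at time $t\wedge\tau$.

For (ii) we may assume $t\ge1$ and $a\le\sqrt t$. Let $\sigma=t\wedge\tau\wedge\inf\{u:|N_u|\ge\sqrt t\}$. Then $0\le S_\sigma\le C\sqrt t$ and $\Q[S_\sigma]\le a+C$, so $\Q[(S_\sigma-a)^2]\le C(1+a)\sqrt t$. By \eqref{eq:ost}, both $\Q[\sigma]$ and $\Q[|N_\sigma|^2]$ are at most $C(1+a)\sqrt t$. On $\{\sigma<\tau\}$ either $\sigma=t$ or $|N_\sigma|=\sqrt t$, so Markov's inequality gives $\Q[\sigma<\tau]\le C(1+a)/\sqrt t$. Finally, $\{\tau>t\}\subset\{\sigma<\tau\}$, and $\mathcal E_\sigma(\eta)\le C$ by \eqref{eq:dens}.

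For (iii), choose $a_0$ so that $\Q[S_t;\tau>t]\ge a/2$. By (ii), the event $\{S_t<\delta\sqrt t\}$ contributes at most $C\delta a$ to this expectation. Integrating (ii) and using \eqref{eq:ost} gives $\Q[|N_{t\wedge\tau}|^2]\le Ca\sqrt t$. On $\{|N_t|>A\sqrt t\}$ we have $S_t\le C|N_t|^2/(A\sqrt t)$, so this event contributes at most $Ca/A$. For small $\delta$ and large $A$, the event in (iii) therefore contributes at least $a/4$. On it $S_t\le CA\sqrt t$, and (iii) follows.
\end{proof}

In the notation \eqref{eq:S}, let $k^a_t(x,y):=q_t^p(x,y;\one_{\{\tau>t\}})$ be the killed kernel.

\begin{proposition}\label{prop:kernel}
Let $\zeta=y-x-tw$, and suppose that $a>0$ and $b:=a-p\cdot\zeta>0$.
\begin{enumerate}[(i)]
\item If $t\ge1$, then $k_t^a(x,y)\le C(1+a)(1+b)\,t^{-(d+2)/2}\,\ee^{-|\zeta|/\sqrt t}$.
\item If $t$ is large, $a,b\in[a_0,\sqrt{t/3}]$ and $|\zeta|\le2\sqrt t$, then $k_t^a(x,y)\ge c\,ab\,t^{-(d+2)/2}$.
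\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:q} and reversibility of the bridge, $q^{p'}_t(x,y;F)$ is within a constant factor of $q_t^{-p'}(y,x;\tilde F)$, for $p'$ in a compact set. Here $\tilde F$ is $F$ applied to the reversed path. For the reversed path $\tilde Y_u=Y_{t-u}$, put $\tilde N_u=\tilde Y_u-y+uw$. The condition $\tau>t$ becomes $b-p\cdot\tilde N_u>0$ for all $u\le t$. Lemma \ref{lem:ballot}, in direction $-e$, applies to this condition.

(i) Choose $\eta$ with $|\eta|=t^{-1/2}$ and $\eta\cdot\zeta=|\zeta|/\sqrt t$. By \eqref{eq:dens},
\[
k_t^a(x,y)\le C\ee^{-|\zeta|/\sqrt t}\,q_t^{p+\eta}(x,y;\one_{\{\tau>t\}}).
\]
Cut $[0,t]$ into three equal parts. In the middle part, drop the killing and bound the kernel by $Ct^{-d/2}$. By Lemma \ref{lem:ballot}(ii), the first part integrates to at most $C(1+a)/\sqrt t$. The last part, after reversal, integrates to at most $C(1+b)/\sqrt t$.

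(ii) First, there is $R$ such that $k_t^a(x,y)\ge ct^{-d/2}$ whenever $t$ is large, $a,b\ge R\sqrt t$ and $|\zeta|\le3\sqrt t$. Indeed, by \eqref{eq:max} and Lemma \ref{lem:llt}(ii), paths that meet the barrier before time $t/2$ contribute at most $C\ee^{-cR}t^{-d/2}$ to $q^p_t(x,y)$. By reversal, so do paths that meet it afterwards. Now use Lemma \ref{lem:llt}(iii).

Next, fix $\delta,A'>0$, and assume only that $a,b\ge\delta\sqrt t$ and $|\zeta|\le A'\sqrt t$. Take $M$ steps of duration $u=t/M$, and require $|N_{ju}-j\zeta/M|\le\sqrt u$ for $0<j<M$. If $M=M(\delta,A')$ is large enough, each step has displacement at most $3\sqrt u$ and endpoints with $S\ge R\sqrt u$. The previous paragraph then gives $k_t^a(x,y)\ge c(\delta,A')\,t^{-d/2}$ for large $t$.

Finally, cut $[0,t]$ into thirds. Apply Lemma \ref{lem:ballot}(iii) to the first third and to the reversed last third, and the preceding bound to the middle third.
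\end{proof}

Integrating (i) over a slab gives, for all $t,j\ge0$,
\begin{equation}\label{eq:slab}
\Q\bigl[\tau>t,\ S_t\in[j,j+1]\bigr]\le C(1+a)(1+j)(1+t)^{-3/2}.
\end{equation}

\subsection{Local survival}

Call $v\in\cN_n$ a \emph{settler} if at every time $t\ge n$ it has a descendant within distance $R_0$ of $X_n(v)$. The constant $R_0$ is fixed by the next lemma.

\begin{lemma}\label{lem:surv}
\begin{enumerate}[(i)]
\item For each $t>0$ and $M\in\N$, the probability that $[0,1]^d$ holds at least $M$ particles at time $t$ is bounded below, uniformly over starting points in $[0,1]^d$. Also, $\#\cN_t\to\infty$ almost surely.
\item For $R_0$ large enough, $\inf_{x\in\R^d}\bP_x[\text{the initial particle is a settler}]>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first branching occurs in $[0,1]^d$ during $[t/4,t/2]$ with probability at least
\[
\ee^{-t\|g\|_\infty}\int_{t/4}^{t/2}\int_{[0,1]^d}\varphi_u(y-x)g(y)\,dy\,du .
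\]
This is bounded below. Following one line of descent from each child gives the case $M=2$, and iteration gives the general case. By periodicity, the population grows in each unit of time with conditional probability at least $c$, so it tends to infinity.

(ii) We may assume $x\in[0,1]^d$. Since $\gamma(0)>0$ and $\nabla\gamma(0)=0$, Lemma \ref{lem:llt}(iii) gives a time $T$ at which the expected number of particles in $[0,1]^d$ is at least $3$, for all such $x$. Let $\xi$ count those among them whose paths have stayed in $B(0,R_0/2)$. For large $R_0$ we have $\bE_x[\xi]\ge2$, and $\bE_x[\xi^2]\le C$ by comparison with a Yule process. Hence $\bE_x[(1-\delta)^\xi]\le1-2\delta+C\delta^2\le1-\delta$ for a small $\delta>0$. Repeat this selection at times $2T,3T,\dots$. By induction, the selected population is extinct by any given generation with probability at most $1-\delta$.
\end{proof}

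\section{Hitting Estimates}\label{sec:hit}

\subsection{The upper estimate}

Let $\Pi_\ell(x,y)$ be the $\bP_x$-probability that some particle visits the closed unit ball around $y$ during $[\ell,\ell+1]$.

\begin{proposition}\label{prop:upper}
Let $\ell\ge0$, $\bar\ell=\ell+2$, $\zeta=y-x-\ell w$ and $z=p\cdot\zeta=V_e(0,x)-V_e(\ell,y)$. Then
\[
\Pi_\ell(x,y)\le C\bigl(z_++z_-^2+\log^2\bar\ell\,\bigr)\,\ee^{-z}\,\bar\ell^{-(d+2)/2}\,\ee^{-|\zeta|/(4\sqrt{\bar\ell})}.
\]
\end{proposition}

\begin{proof}
For $\ell\le4$, the many-to-one lemma gives $\Pi_\ell(x,y)\le C\ee^{-c|y-x|^2}$. This implies the claim, as well as \eqref{eq:crude} below. So let $\ell>4$.

Take $D\ge0$ with $a:=z+D>0$, and use the barrier $V_e(\ell,y)-D$. Stop each line of descent at $\tau\wedge\ell$. A union bound and \eqref{eq:m1} give
\[
\Pi_\ell(x,y)\le C\ee^{-a}\,\Q\bigl[\Pi_{\ell-\tau}(Y_\tau,y);\tau\le\ell\bigr]+C\ee^{-z}\int k_\ell^a(x,y')\,\ee^{-p\cdot(y'-y)}\,\Pi_0(y',y)\,dy'.
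\]
The endpoint $y'$ has $b=D-p\cdot(y'-y)$, and $\Pi_0(y',y)\le C\ee^{-c|y'-y|^2}$. Proposition \ref{prop:kernel}(i) therefore gives
\begin{equation}\label{eq:split}
\Pi_\ell(x,y)\le C\ee^{-a}\,\Q\bigl[\Pi_{\ell-\tau}(Y_\tau,y);\tau\le\ell\bigr]+C(1+a)(1+D)\,\ee^{-z}\ell^{-(d+2)/2}\ee^{-|\zeta|/\sqrt\ell}.
\end{equation}

If $z\le0$, take $D=z_-+\frac{d+2}2\log\bar\ell+|\zeta|/\sqrt{\bar\ell}$ and bound the expectation by $1$. This yields
\begin{equation}\label{eq:crude}
\Pi_\ell(x,y)\le C\bigl(z_-^2+\log^2\bar\ell\,\bigr)\,\ee^{-z}\,\bar\ell^{-(d+2)/2}\,\ee^{-|\zeta|/(2\sqrt{\bar\ell})}\qquad(z\le0).
\end{equation}

If $z>0$, take $D=0$, so that $a=z$. The last term of \eqref{eq:split} has the required size. To handle the expectation we reuse \eqref{eq:crude}. Since $p\cdot(\zeta-N_\tau)=0$, on the event $\{\ell-\tau\in[j,j+1)\}$ with $j\ge0$ an integer we have
\[
\Pi_{\ell-\tau}(Y_\tau,y)\le C\log^2(j+2)\,(j+2)^{-(d+2)/2}\,\ee^{-|\zeta-N_\tau|/(2\sqrt{j+3})}.
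\]
By \eqref{eq:max}, $\sup_{u\le\ell}|N_u|/\sqrt\ell$ has bounded exponential moments. So $\{\tau\le\ell/2\}$ contributes at most $C(\log^2\bar\ell)\,\bar\ell^{-(d+2)/2}\ee^{-|\zeta|/(4\sqrt{\bar\ell})}$ to the expectation.

Now let $j<\ell/2$ and $u=\ell-j-1\ge\ell/4$. Let $\zeta_0$ range over a maximal $1$-separated subset of the hyperplane $\{\zeta_0:p\cdot\zeta_0=z\}$, which contains $N_\tau$. The Markov property at time $u$, \eqref{eq:max} and Proposition \ref{prop:kernel}(i) give
\begin{align*}
\Q\bigl[\tau\in(u,u+1],\ |N_\tau-\zeta_0|\le1\bigr]&\le C\int k_u^a(x,x+uw+\zeta_1)\,\ee^{-2|\zeta_1-\zeta_0|}\,d\zeta_1\\
&\le C(1+z)\,\ell^{-(d+2)/2}\,\ee^{-|\zeta_0|/\sqrt\ell}.
\end{align*}
Moreover, as $j+3\le\bar\ell$,
\[
\sum_{\zeta_0}\ee^{-|\zeta_0|/\sqrt\ell}\,\ee^{-|\zeta-\zeta_0|/(2\sqrt{j+3})}\le C(j+2)^{(d-1)/2}\,\ee^{-|\zeta|/(4\sqrt{\bar\ell})}.
\]
Hence $\{\ell/2<\tau\le\ell\}$ contributes at most
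\[
C(1+z)\,\ell^{-(d+2)/2}\,\ee^{-|\zeta|/(4\sqrt{\bar\ell})}\sum_{j\ge0}\frac{\log^2(j+2)}{(j+2)^{3/2}} .
\]
The series converges, which completes the proof.
\end{proof}

\subsection{The lower estimate}

\begin{proposition}\label{prop:lower}
Let $\ell$ be a large integer. Let $\cA\subset B(x+\ell w,2\sqrt\ell)$ be a Borel set on which $h\le V_e(\ell,\cdot)\le h+1$, and suppose that $z:=V_e(0,x)-h\in[1,\sqrt\ell/2]$. Then
\[
\bP_x\bigl[\text{some settler $v\in\cN_\ell$ has }X_\ell(v)\in\cA\bigr]\ge c\,z\ee^{-z}\,|\cA|\,\ell^{-(d+2)/2}.
\]
\end{proposition}

\begin{proof}
Let $\Xi$ count the particles in $\cA$ at time $\ell$ that respect the barrier $h-a_0$. By \eqref{eq:m1} and Proposition \ref{prop:kernel}(ii), $\bE_x[\Xi]\ge cz\ee^{-z}|\cA|\ell^{-(d+2)/2}$. In the notation of \eqref{eq:m2}, the bound \eqref{eq:slab} gives
\[
\mu(u,Y_u)\le C(1+S_u)\ee^{-S_u}(1+\ell-u)^{-3/2}\le C(1+\ell-u)^{-3/2}.
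\]
Use this for one of the two factors $\mu$ in \eqref{eq:m2}. For the other, note that $\Q[\ee^{S_u-a}\mu(u,Y_u);\tau>u]\le C\,\bE_x[\Xi]$ by \eqref{eq:m1} and the branching property. We obtain $\bE_x[\Xi^2]\le C\,\bE_x[\Xi]$, and so $\bP_x[\Xi\ge1]\ge c\,\bE_x[\Xi]$ by the Cauchy--Schwarz inequality. Given $\cF_\ell$, a chosen particle is a settler with probability at least $c$, by Lemma \ref{lem:surv}(ii).
\end{proof}

\subsection{Balls and half-spaces}

For $n\in\N$, define the \emph{target} $T_n(e,h)$ and its \emph{width} $R_n$ as follows.
\[
\begin{array}{lll}
\text{Ball case:}&T_n(e,h):=\{y:|y-nw_e|\le h/\lambda_e\},&R_n:=\sqrt{\log n}.\\[3pt]
\text{Half-space case:}&T_n(e,h):=\{y:V_e(n,y)\le h\},&R_n:=\sqrt n.
\end{array}
\]
In both cases $\cX_n$ meets $T_n(e,h)$ exactly when $\Delta_n(e)\le h$, and $\ee^{-\rho_n}=R_n^{d-1}n^{-(d+2)/2}$. For $v\in\cN_s$ we abbreviate $V_v:=V_e(s,X_s(v))$.

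\begin{proposition}\label{prop:target}
Let $n$ be large, let $\log n\le h\le(d+2)\log n$, and let $v\in\cN_s$. In both cases the following hold conditionally on $\cF_s$.
\begin{enumerate}[(i)]
\item If $s\le n/2$, then a descendant of $v$ visits $T_n(e,h)$ during $[n,n+1]$ with probability at most
\[
C\ee^{h-\rho_n}\bigl((V_v)_++(V_v)_-^2+\log^2n\bigr)\ee^{-V_v}.
\]
\item If $s=\lfloor n^{1/5}\rfloor$, $|X_s(v)|\le s^2$ and $V_v\ge s^{1/5}$, then with probability at least $c\,\ee^{h-\rho_n}V_v\ee^{-V_v}$ some descendant of $v$ at time $n$ is a settler located in $T_n(e,h)\cap B(nw_e,2\sqrt n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\ell=n-s$.

(i) Cover the target by closed unit balls centred at a maximal $1$-separated subset of it. Each centre has depth $h-j$ at time $n$, for some $j\ge0$. Apply Proposition \ref{prop:upper} with $z=V_v-h+j$, noting that $z_+\le(V_v)_++j$ and $z_-\le(V_v)_-+h$.

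Consider the centres with $j\in[i,i+1)$. Over these, the factors $\ee^{-|\zeta|/(4\sqrt{\bar\ell})}$ sum to at most $Cn^{(d-1)/2}$. In the ball case there are only $C((i+1)\log n)^{(d-1)/2}$ such centres. In both cases the sum is at most $C(i+1)^{(d-1)/2}R_n^{d-1}$. Summing over $i$ against the factor $(i+1)\ee^{-i}$ gives (i).

(ii) For a small constant $c_1>0$, the set $T_n(e,h)\cap B(nw_e,2\sqrt n)$ contains the cylinder
\[
\cA=\bigl\{nw_e-(h'/\lambda_e)e+y:\ h-2\le h'\le h-1,\ y\perp e,\ |y|\le c_1R_n\bigr\}.
\]
Its volume is at least $cR_n^{d-1}$. Since $s^2\le n^{2/5}$, it lies in $B(X_s(v)+\ell w_e,2\sqrt\ell)$. Also $V_v-h+2\in[V_v/2,\sqrt\ell/2]$, because $s^{1/5}\le V_v\le Cs^2$. Now apply Proposition \ref{prop:lower}.
\end{proof}

\section{Derivative Sums}\label{sec:der}

Define
\[
W_s(e):=\sum_{v\in\cN_s}\ee^{-V_v},\qquad Z_s(e):=\sum_{v\in\cN_s}(V_v)_+\ee^{-V_v},\qquad
\tilde Z_s(e):=\sum_{v\in\cN_s}V_v\ee^{-V_v}\one_{\{V_v\ge s^{1/5},\,|X_s(v)|\le s^2\}}.
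\]
Both results of this section use the following moment bounds. Fix times $s<s'$ and a level $L$. For $v\in\cN_s$ with $V_v>L$, let $\Xi_v$ be the sum of
\[
\psi_p(X_{s'}(v'))\,(V_{v'}-L)\,\ee^{-V_{v'}}
\]
over the descendants $v'\in\cN_{s'}$ of $v$ that respect the barrier $L$ during $[s,s']$.

\begin{lemma}\label{lem:mom}
With $a=V_v-L$,
\[
\bE[\Xi_v\mid\cF_s]=\psi_p(X_s(v))\,\ee^{-V_v}\,(a+O(1)),\qquad\bE[\Xi_v^2\mid\cF_s]\le C(1+a)\,\ee^{-V_v-L}.
\]
\end{lemma}

\begin{proof}
Put $\ell=s'-s$, and start $Y$ from $X_s(v)$. By \eqref{eq:m1},
\begin{equation}\label{eq:mean}
\bE[\Xi_v\mid\cF_s]=\psi_p(X_s(v))\,\ee^{-V_v}\,\Q[S_\ell;\tau>\ell],
\end{equation}
and Lemma \ref{lem:ballot}(i) gives the first claim. It also gives $\mu(u,Y_u)\le C(1+S_u)\ee^{-S_u-L}$ in \eqref{eq:m2}. So the second moment is at most
\[
C\ee^{-a-2L}\Bigl(1+\int_0^\ell\Q\bigl[(1+S_u)^2\ee^{-S_u};\tau>u\bigr]du\Bigr).
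\]
By \eqref{eq:slab}, the integrand is at most $C(1+a)(1+u)^{-3/2}$.
\end{proof}

\subsection{A lower bound in every direction}

\begin{proposition}\label{prop:Zlower}
For every $x$, $\bP_x$-almost surely, $\displaystyle\liminf_{s\to\infty,\ s\in\N}\ \inf_{e\in S^{d-1}}\tilde Z_s(e)>0$.
\end{proposition}

\begin{proof}
Let
\[
U_s(e):=\sum_{v\in\cN_s}\psi_{p_e}(X_s(v))\,V_v\ee^{-V_v}\one_{\{V_v\ge s^{1/4},\,|X_s(v)|\le s^2\}},\qquad\underline U_s:=\inf_eU_s(e).
\]

\emph{Step 1: one scale.} We claim that there is a constant $C_1$ such that, for large $s$ and $s'\in[2s,4s]$,
\begin{equation}\label{eq:step}
\bP\bigl[\,\underline U_{s'}<(1-C_1s^{-1/8})\,\underline U_s\ \big|\ \cF_s\bigr]\le\ee^{-s}\qquad\text{on }\{\underline U_s\ge1\}.
\end{equation}
Fix $e$ and take $L=s^{1/8}$. Let $v$ be a particle counted in $U_s(e)$, and let $\omega_v$ be its term in that sum. Obtain $\Xi'_v$ from $\Xi_v$ by keeping only the descendants with $V_{v'}\ge2(s')^{1/4}$ and $|X_{s'}(v')|\le(s')^2$.

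The discarded descendants correspond, in \eqref{eq:mean}, to paths with $S_\ell\le2(s')^{1/4}$ or $|N_\ell|\ge s^2$. By \eqref{eq:slab} and \eqref{eq:max}, these paths contribute at most $C(1+a)s^{-3/4}$ to $\Q[S_\ell;\tau>\ell]$. Since $V_v\ge s^{1/4}$, we have $a+O(1)=V_v(1-O(s^{-1/8}))$. So Lemma \ref{lem:mom} gives
\[
\bE[\Xi_v'\mid\cF_s]\ge(1-Cs^{-1/8})\,\omega_v,\qquad\bE[(\Xi'_v)^2\mid\cF_s]\le C\ee^{-L}\omega_v .
\]
The $\Xi_v'$ are nonnegative and conditionally independent. For independent $\xi_i\ge0$, the inequality $\ee^{-t}\le1-t+t^2/2$ for $t\ge0$ and Chernoff's bound give
\[
\mathbb P\Bigl[\sum\xi_i\le\sum\mathbb E\xi_i-r\Bigr]\le\exp\Bigl(-\frac{r^2}{2\sum\mathbb E\xi_i^2}\Bigr).
\]
Take $r=s^{-1/8}U_s(e)$. On $\{\underline U_s\ge1\}$, we find that $\sum_v\Xi'_v\ge(1-Cs^{-1/8})U_s(e)$, except with conditional probability $\exp(-cs^{-1/4}\ee^{s^{1/8}})$.

Now suppose $|e'-e|\le s^{-3}$. For $|y|\le(s')^2$ we have $|V_{e'}(s',y)-V_e(s',y)|\le C/s$ and $\psi_{p_{e'}}(y)\ge(1-C/s)\psi_{p_e}(y)$. Every particle kept in some $\Xi_v'$ is thus counted in $U_{s'}(e')$, and $U_{s'}(e')\ge(1-C/s)\sum_v\Xi'_v$. A union bound over an $s^{-3}$-net of at most $Cs^{3(d-1)}$ directions proves \eqref{eq:step}.

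\emph{Step 2: positive probability.} Let $s_k=2^ks_0$, where the integer $s_0$ is so large that \eqref{eq:step} applies and
\[
\prod_{k\ge0}\bigl(1-C_1s_k^{-1/8}\bigr)\ge\tfrac12,\qquad\sum_{k\ge0}3s_k\ee^{-s_k}\le\tfrac12 .
\]
Apply \eqref{eq:step} with $s=s_k$ and every integer $s'\in[2s_k,4s_k]$, for $k=0,1,\dots$ in turn. On $\{\underline U_{s_0}\ge2\}$, with conditional probability at least $\frac12$, we get $\underline U_s\ge1$ for all integers $s\ge2s_0$.

At time $s_0$, every point of $[0,1]^d$ has depth between $cs_0$ and $Cs_0$ in every direction. Hence $\underline U_{s_0}\ge2$ as soon as this cube holds sufficiently many particles. By Lemma \ref{lem:surv}(i),
\[
c_2:=\inf_{x\in[0,1]^d}\bP_x\bigl[\,\underline U_s\ge1\text{ for all large integers }s\bigr]>0 .
\]

\emph{Step 3: probability one.} Fix an integer $t_0\ge1$. Translate the subtree of each particle in $\cN_{t_0}$ by $-t_0$ in time, and by a vector of $\Z^d$ that puts its root in $[0,1]^d$. With probability at least $1-\bE_x[(1-c_2)^{\#\cN_{t_0}}]$, one of the translated subtrees has $\underline U_s\ge1$ for all large integers $s$. This probability tends to one as $t_0\to\infty$.

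Undoing the translation changes all depths and positions by amounts that are bounded uniformly in $e$ and $s$. So for large $s$, every particle counted in the subtree's sum $U_{s-t_0}(e)$ is counted in $\tilde Z_s(e)$, and its weight changes by a bounded factor. The proposition follows.
\end{proof}

\subsection{An upper bound in most nearby directions}

Let $\mathcal S:=\{2^{10k}:k\in\N\}$. Say that $e$ is \emph{$K$-good} at time $s$ if $Z_s(e)\le K$ and $W_s(e)\le s^{-1/4}$. In that case every particle at time $s$ has depth at least $\frac14\log s$.

\begin{proposition}\label{prop:Zupper}
Fix $x$ and $e_0\in S^{d-1}$. For $s\in\mathcal S$, let $E_s$ be a deterministic finite set of directions within distance $s^{-1/4}$ of $e_0$. Then $\bP_x$-almost surely there is $K<\infty$ such that, for all large $s\in\mathcal S$, at least half of the directions in $E_s$ are $K$-good at time $s$.
\end{proposition}

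\begin{proof}
We begin with the direction $e_0$. By \eqref{eq:cross}, almost surely there is an integer $b$ such that all particles respect the barrier $-b$ forever. Fix $b$, and let $f=C-p\cdot\chi_p$, with $C$ so large that $f\ge0$. Since $S_t+f(Y_t)$ is a $\Q$-martingale, $(S_t+f(Y_t))\one_{\{\tau>t\}}$ is a nonnegative supermartingale. By \eqref{eq:m1} and the branching property, so is
\[
\sum_{v\in\cN_t}\psi_p(X_t(v))\bigl(V_v+b+f(X_t(v))\bigr)\ee^{-V_v}\one_{\{v\text{ respects the barrier }-b\}} .
\]
Hence $\sup_{t\in\N}Z_t(e_0)<\infty$ almost surely. By \eqref{eq:m1} and Lemma \ref{lem:ballot}(ii), the part of $W_t(e_0)$ that comes from particles respecting the barrier has mean at most $C_bt^{-1/2}$. By the Borel--Cantelli lemma, almost surely $W_t(e_0)\le t^{-1/4}$ for all large powers $t$ of two.

Write $s=t^{10}$, so that $t=2^k$. By the many-to-one and Borel--Cantelli lemmas, almost surely $\cX_t\subset B(0,t^2)$ for large $k$. On that ball, $|V_e(t,\cdot)-V_{e_0}(t,\cdot)|\le Ct^2s^{-1/4}\le1$ for all $e\in E_s$. So almost surely there is an integer $K_0\ge1$ such that, for all large $k$,
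\begin{equation}\label{eq:K0}
Z_t(e)+W_t(e)\le K_0\quad\text{and}\quad W_t(e)\le3t^{-1/4}\qquad\text{for all }e\in E_s .
\end{equation}

Fix $K_0$ and $e\in E_s$. Condition on $\cF_t$, on the event \eqref{eq:K0}, and use the barrier $L=\frac18\log t$ during $[t,s]$. For large $k$, all particles at time $t$ have depth greater than $L$. We have three estimates.
\begin{itemize}
\item By \eqref{eq:cross}, some descendant meets the barrier with probability at most $C\ee^LW_t(e)\le Ct^{-1/8}$.
\item By Lemma \ref{lem:mom} on $[t,s]$, the sum $\sum_{v\in\cN_t}\Xi_v$ has mean at most $CK_0$ and variance at most $CK_0t^{-1/8}$.
\item By Lemma \ref{lem:ballot}(ii), the part of $W_s(e)$ that comes from particles respecting the barrier has mean at most $CK_0s^{-1/2}$.
\end{itemize}
Hence, except with probability $CK_0t^{-1/8}$, we have
\[
W_s(e)\le s^{-1/4}\qquad\text{and}\qquad Z_s(e)\le C\sum_v\Xi_v+LW_s(e)\le CK_0 .
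\]
By Markov's inequality, this fails for more than half of $E_s$ with probability at most $CK_0t^{-1/8}$. This bound is summable in $k$, and we conclude by the Borel--Cantelli lemma.
\end{proof}

\section{Estimates in All Directions}\label{sec:all}

Set $h_t:=\rho_t+\log\log t$. In the ball case, $h_t=\lambda_*r_t$. The first two propositions below hold in both cases of \eqref{eq:cases}.

\subsection{Covering}

\begin{proposition}\label{prop:cover}
Almost surely there is $K<\infty$ such that, for all large $n\in\N$ and all $e\in S^{d-1}$, some settler at time $n$ lies in $T_n(e,h_n+K)$.
\end{proposition}

\begin{proof}
Let $s=\lfloor n^{1/5}\rfloor$, and fix $\delta,K>0$. By Proposition \ref{prop:target}(ii) and the branching property, the conditional probability given $\cF_s$ that no settler lies in $T_n(e,h_n+K)\cap B(nw_e,2\sqrt n)$ is at most
\[
\exp\bigl(-c\,\ee^K\tilde Z_s(e)\log n\bigr).
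\]
Choose $K=K(\delta)$ so that this is at most $n^{-d-1}$ when $\tilde Z_s(e)\ge\delta$. Take a union bound over a $1/n$-net of at most $Cn^{d-1}$ directions. The Borel--Cantelli lemma then gives the conclusion for the directions in the net, almost surely on the event $\{\liminf_s\inf_e\tilde Z_s(e)>\delta\}$. The settlers found lie in $B(0,Cn)$, so moving the direction by $1/n$ only increases $K$ by a constant. Let $\delta\downarrow0$ and use Proposition \ref{prop:Zlower}.
\end{proof}

\subsection{Holes}

\begin{proposition}\label{prop:hole}
Let $d\ge2$ and $e_0\in S^{d-1}$. Almost surely there is $K<\infty$ such that the following holds for all large $n\in\N$. For some $e$ with $|e-e_0|\le Cn^{-1/4}$, no particle visits $T_n(e,h_n-K)$ during $[n,n+1]$.
\end{proposition}

\begin{proof}
Let $s$ be the largest element of $\mathcal S$ with $s\le n/2$, so that $s\ge cn$. Since $d\ge2$, for large $s$ we can choose a set $E_s$ of $\lceil s^{1/15}\rceil$ directions within distance $s^{-1/4}$ of $e_0$ and at mutual distances at least $s^{-1/3}$.

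Fix $K_1$. By Proposition \ref{prop:Zupper}, it suffices to prove the claim on the event that, for all large $s\in\mathcal S$, at least half of $E_s$ is $K_1$-good. For $v\in\cN_s$ and $e\in E_s$, let $\pi_v(e)$ be the conditional probability that a descendant of $v$ visits $T_n(e,h_n-K)$ during $[n,n+1]$. Proposition \ref{prop:target}(i) gives
\begin{equation}\label{eq:pi}
\pi_v(e)\le C\ee^{-K}(\log n)\bigl((V_v)_++(V_v)_-^2+\log^2n\bigr)\ee^{-V_v}.
\end{equation}
So we may choose $K=K(K_1)\ge0$ such that, for large $n$ and every $K_1$-good $e$,
\begin{equation}\label{eq:good}
\sum_v\pi_v(e)\le\tfrac1{100}\log n,\qquad\max_v\pi_v(e)\le Cs^{-1/4}\log^3n\le\tfrac12 .
\end{equation}

Call $v\in\cN_s$ \emph{local} to $e$ if $|X_s(v)-sw_e|\le s^{3/5}$. By \eqref{eq:bilip}, the points $sw_e$ with $e\in E_s$ are at mutual distances at least $cs^{2/3}$. Each particle is therefore local to at most one $e\in E_s$. By \eqref{eq:pi}, \eqref{eq:m1} and \eqref{eq:max},
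\[
\bE_x\Bigl[\sum_{v\text{ not local to }e}\pi_v(e)\Bigr]\le C(\log^3n)\,\Q\bigl[(1+|N_s|)^2;|N_s|\ge s^{3/5}-|x|\bigr]\le C\ee^{-s^{1/10}}.
\]
This is summable over $e\in E_s$ and $n$. So almost surely, for all large $n$, the target in each direction $e\in E_s$ can only be visited by descendants of particles local to $e$.

Given $\cF_s$, the events that no particle local to $e$ has a descendant visiting the target in direction $e$ are independent as $e$ ranges over $E_s$. For $K_1$-good $e$, by \eqref{eq:good}, this event has probability at least $\exp(-2\sum_v\pi_v(e))\ge n^{-1/50}$. If half of $E_s$ is $K_1$-good, then none of these events occurs with probability at most $\exp(-\frac12s^{1/15}n^{-1/50})$. This is summable in $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\subsection{Particles outside the shape}

\begin{proposition}\label{prop:outer}
Almost surely,
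\[
\limsup_{t\to\infty}\frac{\max_{y\in\cX_t}\dist(y,t\cW)}{\log t}\le\frac{(d-2)_+}{2\lambda_*}.
\]
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. Let $T=2^k$, $b=d\log T$ and $h=(\frac12(d-2)_++\epsilon)\log T$. We bound the probability that some particle has depth at most $-h$ in direction $e$ at some time after $T$. By \eqref{eq:cross}, the barrier $-b$ is ever met with probability at most $C\ee^{-b}$. The part of $W_T(e)$ from particles respecting this barrier has mean at most $C(1+b)T^{-1/2}$. Applying \eqref{eq:cross} to each of those particles, we obtain the bound
\[
C\ee^{-b}+C\ee^{-h}(1+b)T^{-1/2}.
\]
After a union bound over a $T^{-1/2}$-net of at most $CT^{(d-1)/2}$ directions, this is summable in $k$. So almost surely, for large $k$, all particles at all times $t\in[T,2T]$ have depth greater than $-h$ in every direction of the net.

Let $y\in\cX_t$ lie at distance $r>0$ from $t\cW$. Then $y=tw_e+re$ for some $e$. Choose $e'$ in the net with $|e-e'|\le T^{-1/2}$. Since $(w_{e'}-w_e)\cdot e\le0$, the bound \eqref{eq:bilip} gives $(w_{e'}-w_e)\cdot e'\le C/T$. Hence
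\[
h/\lambda_*\ge-V_{e'}(t,y)/\lambda_{e'}=r\,e\cdot e'-t\,(w_{e'}-w_e)\cdot e'\ge r(1-1/T)-C .
\]
Since $\epsilon$ was arbitrary, the result follows.
\end{proof}

\subsection{Oscillation of the largest hole}

Let $D_t:=\sup_{\xi\in t\cW}\dist(\xi,\cX_t)$. The following lemma is proved in Appendix \ref{app:har}.

\begin{lemma}\label{lem:har}
Given $\kappa>1$ and $A>0$, there are $0<\delta<\theta<1$ and $c,C>0$ with the following property. For $x,\xi\in\R^d$ and $r\ge1$, put
\[
u=\bP_x\bigl[\cX_\theta\cap B(\xi,r)\ne\emptyset\bigr],\qquad u'=\bP_x\bigl[\cX_{\theta-\delta}\cap B(\xi,r+A\delta)\ne\emptyset\bigr].
\]
Then $1-u'\ge(1-u)^\kappa$ and $u'\le C\exp\bigl(-c\dist(x,B(\xi,r))^2\bigr)\,u$.
\end{lemma}

\begin{proposition}\label{prop:osc}
There is a constant $\delta>0$ such that, almost surely,
\[
\limsup_{t\to\infty}(D_t-r_t)\ge\liminf_{t\to\infty}(D_t-r_t)+\delta .
\]
\end{proposition}

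\begin{proof}
Take $\theta$ and $\delta$ from Lemma \ref{lem:har}, with $\kappa=1+\frac1{4(d+1)}$ and $A=2+\max_e|w_e|$. Fix a rational number $b$, and set
\[
F_n:=\{D_n>r_n+b\},\qquad F_n':=\{D_{n-\delta}\ge r_n+b+\delta\},\qquad\mathcal G_n:=\cF_{n-\theta}.
\]
We claim that, for all $n$ larger than a deterministic threshold,
\begin{equation}\label{eq:osc}
\bP[F_n'\mid\mathcal G_n]\ge n^{-1/2}\qquad\text{on the event }\bigl\{\bP[F_n\mid\mathcal G_n]\ge\tfrac12\bigr\}.
\end{equation}

Let $\Lambda$ be a maximal $\delta$-separated subset of $(n-\delta)\cW$; it has at most $Cn^d$ points. Every point of $n\cW$ is within distance $(A-1)\delta$ of $\Lambda$. Put $r=r_n+b-(A-1)\delta$. For $\xi\in\Lambda$, let
\[
\alpha_\xi:=\bP\bigl[\cX_n\cap B(\xi,r)=\emptyset\mid\mathcal G_n\bigr],\qquad
\alpha'_\xi:=\bP\bigl[\cX_{n-\delta}\cap B(\xi,r+A\delta)=\emptyset\mid\mathcal G_n\bigr].
\]
The event $F_n$ implies the first event for some $\xi\in\Lambda$, and the second event for any $\xi\in\Lambda$ implies $F_n'$. So on the event in \eqref{eq:osc}, $\sum_\xi\alpha_\xi\ge\frac12$. Discard the points with $\alpha_\xi<n^{-d-1}$. The remaining ones satisfy $\sum\alpha_\xi\ge\frac14$.

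Both $\alpha_\xi=\prod_v(1-u_v)$ and $\alpha'_\xi=\prod_v(1-u'_v)$ are products over $v\in\cN_{n-\theta}$, with factors as in Lemma \ref{lem:har}. For each remaining $\xi$, we therefore have
\[
\alpha'_\xi\ge\alpha_\xi^\kappa\ge n^{-1/4}\alpha_\xi,\qquad\sum_vu_v\le-\log\alpha_\xi\le(d+1)\log n .
\]
Call $v$ \emph{far} from $\xi$ if $|X_{n-\theta}(v)-\xi|>\log^2n$. Since $r\le C\log n$, the second part of Lemma \ref{lem:har} gives $\sum_{v\text{ far}}u'_v\le C\ee^{-c\log^4n}$.

Split the remaining points into at most $C\log^{2d}n$ classes, within each of which the mutual distances exceed $2\log^2n$. In one of the classes, $\sum\alpha'_\xi\ge cn^{-1/4}\log^{-2d}n$. For $\xi$ in this class, consider the event that only particles far from $\xi$ can have descendants in $B(\xi,r+A\delta)$ at time $n-\delta$. Given $\mathcal G_n$, these events depend on disjoint sets of subtrees, so they are independent. Each has probability at least $\alpha'_\xi$. Thus
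\[
\bP[F_n'\mid\mathcal G_n]\ge1-\exp\bigl(-cn^{-1/4}\log^{-2d}n\bigr)-Cn^d\ee^{-c\log^4n},
\]
which proves \eqref{eq:osc}.

Both $F_n$ and $F_n'$ belong to $\mathcal G_{n+1}$. By L\'evy's conditional Borel--Cantelli lemma, such events occur infinitely often exactly when the sum of their conditional probabilities diverges, up to a null set. On $\{\liminf_t(D_t-r_t)>b\}$, the event $F_n^c$ occurs finitely often, so $\bP[F_n\mid\mathcal G_n]\to1$. By \eqref{eq:osc}, $F_n'$ then occurs infinitely often. Since $r_n-r_{n-\delta}\to0$, this gives $\limsup_t(D_t-r_t)\ge b+\delta$. This holds for all rational $b$ simultaneously, and the proposition follows.
\end{proof}

\section{The proof of Theorems \ref{thm:main}, \ref{thm:hull} and \ref{thm:dir}}\label{sec:proofs}

We use two observations to pass from integer to real times. Let $t\in[n,n+1]$.
\begin{enumerate}[(a)]
\item If a settler at time $n$ lies in $T_n(e,h)$, then $\Delta_t(e)\le h+C$.
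\item If no particle visits $T_n(e,h)$ during $[n,n+1]$, then $\Delta_t(e)\ge h-C$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
Part (ii) follows from (a) and Proposition \ref{prop:cover}, and from (b) and Proposition \ref{prop:hole} with any $e_0\in O$.

For part (i), let $n=\lfloor t\rfloor$ and fix $K>0$. With $s=\lfloor n^{1/5}\rfloor$, Proposition \ref{prop:target}(ii) and (a) give, for large $t$,
\[
\bP_x\bigl[\Delta_t(e)>\rho_n+K+C\bigr]\le\bE_x\bigl[\exp\bigl(-c\,\ee^K\tilde Z_s(e)\bigr)\bigr].
\]
By Proposition \ref{prop:Zlower}, this tends to zero as $t\to\infty$ and then $K\to\infty$. Next let $s$ be the largest element of $\mathcal S$ with $s\le n/2$. Proposition \ref{prop:target}(i) and (b) give, for large $t$,
\[
\bP_x\bigl[\Delta_t(e)<\rho_n-K-C\bigr]\le\bP_x\bigl[e\text{ is not $K$-good at time }s\bigr]+C\ee^{-K}(K+1).
\]
By Proposition \ref{prop:Zupper} with $E_s=\{e\}$, this tends to zero in the same limit.
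\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work in the ball case. Let $K$ be as in Proposition \ref{prop:cover}, and let $n_0$ be such that its conclusion holds for $n\ge n_0$ and $r_t$ is increasing for $t\ge n_0$. Let $t\ge n_0$. Any $\xi\in t\cW$ can be written as $\xi=t'w_e$ with $0\le t'\le t$. Put $n=\max(\lfloor t'\rfloor,n_0)$. Some settler at time $n$ lies within distance $(h_n+K)/\lambda_e$ of $nw_e$, and it has a descendant within distance $R_0$ of that position at time $t$. Hence
\[
\dist(\xi,\cX_t)\le r_t+K/\lambda_*+R_0+Cn_0 ,
\]
and so $D_t\le r_t+O(1)$. By Proposition \ref{prop:outer}, $\max_{y\in\cX_t}\dist(y,t\cW)\le r_t-c\log t$ for all large $t$. This proves $\dH(\cX_t,t\cW)\le r_t+O(1)$ for every $d\ge1$.

Now let $d\ge2$, and choose $e_0$ with $\lambda_{e_0}=\lambda_*$. By Proposition \ref{prop:hole} and (b), for all large $t$ there is a direction $e$ with $\lambda_e\le\lambda_*+Ct^{-1/4}$ and $\Delta_t(e)\ge h_t-O(1)$. Thus
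\[
D_t\ge\Delta_t(e)/\lambda_e\ge r_t-O(1).
\]
It follows that $\dH(\cX_t,t\cW)=D_t=r_t+O(1)$ for all large $t$. The middle inequality of the theorem is then Proposition \ref{prop:osc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hull}]
We work in the half-space case. The support functions of $t\cW$ and $H_t$ differ by $\Delta_t(e)/\lambda_e$, so
\[
\sup_{\xi\in t\cW}\dist(\xi,H_t)=\max_{e\in S^{d-1}}\bigl(\Delta_t(e)/\lambda_e\bigr)_+ .
\]
By Proposition \ref{prop:cover} and (a), this is at most $h_t/\lambda_*+O(1)$. By Proposition \ref{prop:hole} with $\lambda_{e_0}=\lambda_*$ and (b), it is at least $h_t/\lambda_*-O(1)$. Finally, $\dist(\cdot,t\cW)$ is convex, so its maximum over $H_t$ is attained on $\cX_t$. For $d\le4$, Proposition \ref{prop:outer} bounds this maximum by $(1+o(1))\lambda_*^{-1}\log t$, which is smaller than $h_t/\lambda_*-O(1)$.
\end{proof}

\appendix

\section{A local limit theorem}\label{app:llt}

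We use the classical spectral method; see \cite{HH}. For regular coefficients, precise asymptotics of $m_t$ are given in \cite{HKN}.

\begin{proof}[Proof of Lemma \ref{lem:llt}]
For $t\le1$, part (ii) follows from $m_t\le\ee^{\|g\|_\infty}\varphi_t$. Let $t\ge1$. Fourier inversion on $\Z^d$ gives
\begin{equation}\label{eq:inv}
q^p_t(x,y)=\frac{\psi_p(y)}{\psi_p(x)}\int_{[-\pi,\pi]^d}\ee^{-i\theta\cdot(y-x)-t\gamma(p)}\,G_t^{p+i\theta}(x,y)\,\frac{d\theta}{(2\pi)^d}.
\end{equation}
For $x,y\in[0,1]^d$, let $a_k$ be the fraction of $G^p_1(x,y)$ that comes from the term $k\in\Z^d$. Then $a_k\ge c$ when $k$ is zero or a coordinate vector. Hence, for $\theta\in[-\pi,\pi]^d$,
\[
\Bigl|\sum_ka_k\ee^{i\theta\cdot k}\Bigr|^2=1-\sum_{k,l}a_ka_l\bigl(1-\cos(\theta\cdot(k-l))\bigr)\le1-c|\theta|^2 .
\]
So $|G_1^{p+i\theta}|\le\ee^{-c|\theta|^2}G_1^p$ pointwise. Also $G^p_t\le C\ee^{t\gamma(p)}$, since $G_1^p(\cdot,y)\le C\psi_p$. The semigroup property now gives
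\begin{equation}\label{eq:dom}
|G_t^{p+i\theta}(x,y)|\le C\ee^{t\gamma(p)-c|\theta|^2t}.
\end{equation}
With \eqref{eq:inv}, this proves (ii). It also shows that $\operatorname{Re}\gamma(p+i\theta)\le\gamma(p)-c|\theta|^2$ for small $\theta$, which proves (i).

For (iii), let $P_z(x,y)=\psi_z(x)\psi_{-z}(y)/\int_{\TT^d}\psi_z\psi_{-z}$ be the kernel of the spectral projection onto $\psi_z$. The spectral gap persists under small perturbations, uniformly for $p$ in a compact set. Applying $G_{t-1}^{p+i\theta}$ to the bounded function $G_1^{p+i\theta}(\cdot,y)$, we get, for small $\theta$,
\[
G_t^{p+i\theta}(x,y)=\ee^{t\gamma(p+i\theta)}P_{p+i\theta}(x,y)+O\bigl(\ee^{t(\gamma(p)-c)}\bigr).
\]
Replace $\theta$ by $\theta/\sqrt t$ in \eqref{eq:inv}, expand $\gamma$ to second order, and use \eqref{eq:dom} to control large $\theta$. As $t\to\infty$, uniformly in $x$, $y$ and $p$,
\[
t^{d/2}q_t^p(x,y)=\frac{\psi_p(y)}{\psi_p(x)}\,P_p(x,y)\,\mathfrak n_p\Bigl(\frac{y-x-t\nabla\gamma(p)}{\sqrt t}\Bigr)+o(1),
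\]
where $\mathfrak n_p$ is the centred Gaussian density with covariance $\nabla^2\gamma(p)$. The prefactor of $\mathfrak n_p$ is bounded below, so (iii) follows.
\end{proof}

\section{A Harnack-type comparison}\label{app:har}

\begin{proof}[Proof of Lemma \ref{lem:har}]
Let $\epsilon>0$ be small in terms of $\kappa$. Choose $\theta<1$ with $\ee^{\theta\|g\|_\infty}\le1+\epsilon$, and let $\delta\le\theta/2$. Put
\[
\Phi=\mathbb P_x\bigl[B_\theta\in B(\xi,r)\bigr],\qquad\Phi'=\mathbb P_x\bigl[B_{\theta-\delta}\in B(\xi,r+A\delta)\bigr].
\]
We have
\begin{equation}\label{eq:three}
u\ge\Phi,\qquad u'\le(1+\epsilon)\Phi',\qquad1-u'\ge(1+\epsilon)^{-1}(1-\Phi').
\end{equation}
These follow, in order, from following one line of descent, from the many-to-one lemma, and from considering the event that no branching occurs.

The map
\[
\Psi(y)=y+A\delta\,\frac{y-\xi}{\max(r,|y-\xi|)}
\]
is a bi-Lipschitz bijection of $\R^d$ that takes $B(\xi,r)$ onto $B(\xi,r+A\delta)$. It moves each point by at most $A\delta$, and its Jacobian lies in $[1,(1+A\delta)^d]$. Let
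\[
J(y)=\frac{\varphi_{\theta-\delta}(\Psi(y)-x)}{\varphi_\theta(y-x)}\,\det\nabla\Psi(y).
\]
Then $\Phi'=\mathbb E_x[J(B_\theta);B_\theta\in B(\xi,r)]$ and $1-\Phi'=\mathbb E_x[J(B_\theta);B_\theta\notin B(\xi,r)]$. Direct computation gives
\[
\log J(y)=-\frac{\delta|y-x|^2}{2\theta(\theta-\delta)}+O\bigl(\delta(1+|y-x|)\bigr).
\]
So, with constants that depend only on $d$, $\theta$ and $A$,
\begin{equation}\label{eq:J}
-C\delta(1+|y-x|^2)\le\log J(y)\le C\delta-c\delta|y-x|^2 .
\end{equation}
Together with \eqref{eq:three}, the upper bound gives the second claim of the lemma. It also gives $\Phi'\le(1+\epsilon)\Phi$ when $\delta$ is small.

By H\"older's inequality, $(1-\Phi)^{1+\epsilon}\le(1-\Phi')\,\mathbb E_x[J(B_\theta)^{-1/\epsilon}]^\epsilon$. By the lower bound in \eqref{eq:J}, the last factor is at most $1+\epsilon$ when $\delta$ is small, uniformly in $x$, $\xi$ and $r$. Fix such a $\delta$. Then \eqref{eq:three} yields
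\[
1-u'\ge\max\bigl\{1-(1+\epsilon)^2\Phi,\ (1+\epsilon)^{-2}(1-\Phi)^{1+\epsilon}\bigr\}.
\]
If $\Phi\le\frac12$, the first term is at least $(1-\Phi)^\kappa$, provided that $(1+\epsilon)^2\le2(1-2^{-\kappa})$. If $\Phi>\frac12$, the second term is at least $(1-\Phi)^\kappa$, provided that $(1+\epsilon)^2\le2^{\kappa-1-\epsilon}$. Both conditions hold for small $\epsilon$. Since $1-\Phi\ge1-u$, the first claim follows.
\end{proof}

\end{document}
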